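\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\rr}{\varrho}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolic liquid crystals and local energy decay]
{Small data global regularity for the 3-D compressible hyperbolic Ericksen--Leslie model by local energy decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global regularity, compressible liquid crystal, wave map, Morawetz estimate}

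\begin{abstract}
We give a short proof of the theorem of Huang, Jiang, Luo and Zhao that small perturbations of equilibrium are global for the simplified compressible hyperbolic Ericksen--Leslie system on $\R^3$. A Morawetz multiplier gives the undamped director a space-time bound which can be added to the viscous dissipation. All nonlinear terms are then absorbed in one energy inequality. The proof uses no Fourier analysis and no decay rate in time. It also shows that the vector field energies of the director, which were previously allowed to grow, stay bounded.
\end{abstract}
\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a density $\rho$, a velocity $u\in\R^3$ and a director $d\in\mathbb S^2$. If one keeps the inertia of the director and drops the Leslie stress and the kinematic transport, the compressible model on $\R^3\times[0,\infty)$ is
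\begin{equation}\label{sys}
\left\{\begin{aligned}
\p_t\rho+\dv(\rho u)&=0,\\
\rho D_tu+\nab P(\rho)&=Lu+\dv\Sigma,\\
\rho D_t^2d-\Delta d&=(|\nab d|^2-\rho|D_td|^2)d .
\end{aligned}\right.
\end{equation}
Here $D_t=\p_t+u\cdot\nab$, and, with $\mu_1,\mu_2>0$,
\[
L=\tfrac{\mu_1}2\Delta+(\tfrac{\mu_1}2+\mu_2)\nab\dv,\qquad
\Sigma_{ij}=\tfrac12|\nab d|^2\delta_{ij}-\p_id\cdot\p_jd .
\]
The pressure is any smooth function on $(0,\infty)$ with $\kappa:=P'(1)>0$. This includes the $\gamma$-law.

Models without inertia have been studied extensively since the work of Lin and Liu \cite{LL}. For the inertial models, Jiang--Luo \cite{JL} and Jiang--Luo--Tang \cite{JLT} proved local well-posedness, and small data global existence when the director is damped. In the undamped incompressible case, global solutions in three dimensions were constructed by Cai--Wang \cite{CW} with the vector field method, and by Huang--Jiang--Luo--Zhao \cite{HJLZi} with space-time resonances. For two dimensions see Huang--Jiang--Zhao \cite{HJZ} and Wang \cite{Wa}.

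Global regularity for \eqref{sys} is due to Huang, Jiang, Luo and Zhao \cite{HJLZ}, and we know of no other proof. Their argument rests on decay in time. It combines dispersive estimates for the director, frequency-localized bounds for the linearized compressible flow, a hierarchy of decay rates for the fluid, a resonance analysis of the quadratic terms, and weighted bounds for the wave profile. The purpose of this paper is to replace all of these by one multiplier identity.

\subsection{The main theorem}
We use the vector fields of \cite{HJLZ}. Let $\Om=x\wedge\nab$ and $S=t\p_t+x\cdot\nab$. Put $\tilde\Om_iu=\Om_iu+u\times e_i$ for the velocity, and $\tilde\Om_i=\Om_i$ for the density and the director. For $a\in\mathbb Z_+^8$ let
\[
Z^a=S^{a_1}\p_t^{a_2}\p_1^{a_3}\p_2^{a_4}\p_3^{a_5}\tilde\Om_1^{a_6}\tilde\Om_2^{a_7}\tilde\Om_3^{a_8},
\qquad f^{(a)}=Z^af,\qquad \rr=\rho-1 .
\]
A function of $x$ alone is regarded as independent of time, so $S$ acts on it as $x\cdot\nab$.

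\begin{theorem}\label{main}
Let $h\ge2$, $N_1\ge4$ and $N_0\ge(N_1+1)h$ be integers, and let $N(a)=N_0-|a|h$. There is $\bar\ep>0$ with the following property. Suppose that $|d_0|=1$, $d_0\cdot d_1=0$, $d_0\to e_1$ at infinity, and
\begin{equation}\label{data}
\sup_{|a|\le N_1,\ a_2=0}\|(\rr_0^{(a)},u_0^{(a)},\nab d_0^{(a)},d_1^{(a)})\|_{H^{N(a)}}\le\ep_0\le\bar\ep .
\end{equation}
Then \eqref{sys} has a global classical solution with $(\rr,u,d,\p_td)|_{t=0}=(\rr_0,u_0,d_0,d_1)$, and for all $|a|\le N_1$,
\begin{equation}\label{bounds}
\begin{aligned}
&\sup_{t\ge0}\|(\rr^{(a)},u^{(a)},\nab d^{(a)},\p_td^{(a)})(t)\|_{H^{N(a)}}\\
&\qquad+\|\nab\rr^{(a)}\|_{L^2([0,\infty);H^{N(a)-1})}+\|\nab u^{(a)}\|_{L^2([0,\infty);H^{N(a)})}\lesssim\ep_0 .
\end{aligned}
\end{equation}
It is the only solution with these data and $(\rr,u,\nab d,\p_td)\in L^\infty_{\rm loc}([0,\infty);H^4)$.
\end{theorem}

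The choice $(N_0,N_1,h)=(60,6,6)$ gives \cite[Theorem 1.1]{HJLZ}. There the bound for $(\nab d^{(a)},\p_td^{(a)})$ with $a\ne0$ is $\ep_0(1+t)^{\bar\delta}$, whereas here $\bar\delta=0$. We also do not need to assume \eqref{data} for $a_2>0$. The condition $d_0\to e_1$ is a normalization: \eqref{data} forces $d_0$ to have a limit at infinity, and the target may be rotated.

We work in the chart $d=(\sqrt{1-|\phi|^2},\phi)$, where $\phi\in\R^2$ and $|\phi|<1$. For any unit field $d$, the difference of the two sides of the last equation in \eqref{sys} is orthogonal to $d$. In this chart it therefore vanishes as soon as its last two components do. Hence \eqref{sys} is equivalent to
\begin{equation}\label{red}
\left\{\begin{aligned}
&\p_t\rr+\dv u=F,&\qquad&\p_tu+\kappa\nab\rr-Lu=G,\\
&D_t\phi=w,&&D_tw=\rho^{-1}\Delta\phi+Q,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
F&=-u\cdot\nab\rr-\rr\dv u,\\
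G&=-u\cdot\nab u+\big(\kappa-\rho^{-1}P'(\rho)\big)\nab\rr-\rho^{-1}\rr Lu+\rho^{-1}\dv\Sigma,\\
Q&=(\rho^{-1}|\nab d|^2-|D_td|^2)\phi .
\end{align*}
Note that $\Sigma$ is a quadratic form in $\nab\phi$, and that $Q$ is $\phi$ times a quadratic form in $(w,\nab\phi)$. In both cases the coefficients are smooth functions of $(\rr,\phi)$.

\subsection{Main ideas}
Write $r=|x|$ and $\la=1+r$.

\smallskip
\noindent\emph{Local energy as dissipation.}
For a free wave $\phi$, a Morawetz multiplier bounds $\la^{-2/3}\p\phi$ in $L^2_{t,x}$ by the energy. We treat this bound as if it came from damping. Roughly, $\EE$ will be the $L^2$ norm of $(\rr,u,\p\phi)$ and $\DD$ that of $(\nab\rr,\nab u,\la^{-2/3}\p\phi)$, both with vector fields applied. We prove
\begin{equation}\label{goal}
\EE(t)^2+\int_0^t\DD^2\,ds\lesssim\RR(t):=\EE(0)^2+\int_0^t\EE\DD^2\,ds ,
\end{equation}
which closes as soon as $\EE$ is small.

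\smallskip
\noindent\emph{The coupling terms.}
The worst error terms have the form $\int|(\rr,u)||\p\phi|^2dx$. The energy gives only $|(\rr,u)|\lesssim\la^{-1}\EE$, and $\iint\la^{-1}|\p\phi|^2$ diverges logarithmically. But half of $\EE$ in this pointwise bound can be replaced by $\DD$, and then H\"older's inequality gives
\[
\int|(\rr,u)||\p\phi|^2dx\lesssim(\EE\DD)^{1/2}\,\|\p\phi\|_{L^2}^{1/2}\|\la^{-2/3}\p\phi\|_{L^2}^{3/2}\lesssim\EE\DD^2 .
\]
This explains the exponent $2/3$. The Morawetz estimate costs no vector field, so the same argument works at the highest order. We estimate products on spherical shells of unit width, which avoids any case distinction on where the derivatives fall.

\smallskip
\noindent\emph{Origin of the tools.}
The multiplier goes back to Morawetz \cite{Mo}. Versions like ours appear in Rodnianski's appendix to \cite{St} and in Metcalfe--Sogge \cite{MS}. Replacing decay in $t$ by local energy bounds and the decay in $r$ that rotations provide \cite{Kl} is the method of Keel--Smith--Sogge \cite{KSS}; see \cite{ZZ} for a recent use under the null condition. The fluid estimate is that of Matsumura--Nishida \cite{MN}. The bound $\la|u|\lesssim(\EE\DD)^{1/2}$ is an inequality of Sideris \cite[Lemma 3.3]{Si}.

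Closest to our use of this inequality is Cai--Wang \cite{CW}, who combine it with viscosity and with decay in time to bound the lower order energy in the incompressible case. They also remark, without proof, that ghost weights would bound their highest energy. We commute $S$ with the equations as they do, and we use $D_t\phi$ as an unknown as in \cite{JL,JLT}. Our contribution is the observation that viscosity and local energy together give \eqref{goal}.

\subsection{Notations}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^3)$, and $N=N_0$. Implicit constants depend only on $\mu_1,\mu_2,P,N_0,N_1,h$ unless stated otherwise. A \emph{combination} is a finite linear combination with constant, possibly matrix, coefficients. Spatial multi-indices are denoted by $n$, and repeated indices are summed. Hardy's inequality is $\|f/r\|\le2\|\nab f\|$.

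\subsection{Outline}
Section 2 contains the product estimates and states the a priori bound, Proposition \ref{prop}. Section 3 estimates the nonlinearities. Sections 4 and 5 prove the fluid and director halves of \eqref{goal}. Section 6 deduces Theorem \ref{main}.

\section{Preliminaries and the main proposition}

\subsection{Some analysis tools}
A \emph{word} $\al$ is a finite, possibly empty, string of the letters $\p_i$, $\p_t$, $\Om_i$, $S$. We write $Z^\al$ for their product, acting componentwise. The letters $\p_1,\p_2,\p_3$ have order $1$. The others are called \emph{heavy} and have order $h$. The order of a word is the sum of the orders of its letters. Let $\II_m$ be the set of words of order at most $m$ with at most $N_1$ heavy letters. A \emph{subword} is obtained by deleting letters.

The commutator of $\p_i$ with any letter is a combination of $\p_1,\p_2,\p_3$. The only other nonzero commutators are $[\p_t,S]=\p_t$ and $[\Om_i,\Om_j]=\pm\Om_l$. This has two consequences.
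\begin{itemize}
\item[(W1)] Reordering a word produces only words with no larger order and no more heavy letters. Moreover, $\nab Z^\al$ is a combination of the $Z^\beta\nab$ with $\beta$ a subword of $\al$, and conversely. The same holds with $\p_t$ in place of $\nab$.
\item[(W2)] If $\al\in\II_N\setminus\II_{N-1}$, then $\al$ contains some $\p_i$, because $N>hN_1$. So $Z^\al$ is a combination of the $\p_jZ^\beta$ with $\beta\in\II_{N-1}$.
\end{itemize}
We use (W1) without comment. For integers $k\ge1$ let $A_k=\{k-1\le r<k\}$, so that $\la\approx k$ on $A_k$. At each fixed time, set
\[
|f|_{m,k}^2=\sum_{\al\in\II_m}\|Z^\al f\|_{L^2(A_k)}^2,\qquad
\|f\|_X^2=\sum_{k\ge1}|f|_{N,k}^2=\sum_{\al\in\II_N}\|Z^\al f\|^2 .
\]

\begin{lemma}
For a Schwartz function $f$ and $k\ge1$,
\begin{gather}
\|f\|_{L^\infty(A_k)}\lesssim k^{-1}\sum_{j+l\le2}\|\nab^j\Om^lf\|_{L^2(A_k)},\label{sob}\\
\|f\|_{L^2(A_k)}^2\le\min\big\{2\|f\|\|\nab f\|,\ 4k\|\nab f\|^2\big\}.\label{trace}
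\end{gather}
\end{lemma}

\begin{proof}
For $k=1$, \eqref{sob} is the embedding $H^2\subset L^\infty$ on a ball. For $k\ge2$, apply the same embedding to $f(r\omega)$ on $[k-1,k]\times\mathbb S^2$. The fields $\p_r$ and $\Om_i$ span the tangent space there, and $dr\,d\omega\approx k^{-2}dx$. Next, integration along rays gives
\[
R^2\int_{\mathbb S^2}|f(R\omega)|^2d\omega\le2\int_{r>R}\frac{R^2}{r^2}|f||\nab f|\,dx\le2\|\nab f\|\min\{\|f\|,R\|f/r\|\}.
\]
Use Hardy's inequality and integrate over $k-1<R<k$ to get \eqref{trace}.
\end{proof}

\begin{lemma}[Product estimates]
Let $\beta_i\in\II_{m_i}$ with $m_i\in\{N-1,N\}$, for $1\le i\le l$. Suppose that these words have, in total, at most $N_1$ heavy letters and order at most $N+1$. Then
\begin{equation}\label{multi}
\|Z^{\beta_1}f_1\cdots Z^{\beta_l}f_l\|_{L^2(A_k)}\lesssim_l k^{1-l}\,|f_1|_{m_1,k}\cdots|f_l|_{m_l,k}.
\end{equation}
Moreover, there is $c_0>0$ such that $|f|_{N,k}\le c_0k$ implies $|f|\le\frac12$ on $A_k$ and
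\begin{equation}\label{comp}
|H(f)f_1\cdots f_l|_{m,k}\lesssim_{H,l}k^{1-l}\,|f_1|_{m,k}\cdots|f_l|_{m,k}
\end{equation}
for $l\ge1$, $m\in\{N-1,N\}$, and every function $H$ smooth on the open unit ball.
\end{lemma}

\begin{proof}
Call a word \emph{low} if it has at most $N_1-2$ heavy letters and order less than $N-2h$. For a low word $\beta$, \eqref{sob} gives $\|Z^\beta f\|_{L^\infty(A_k)}\lesssim k^{-1}|f|_{N-1,k}$. So \eqref{multi} follows if at most one $\beta_i$ is not low.

A word that is not low has at least $N_1-1\ge3$ heavy letters, or has order at least $N-2h\ge3h$. In both cases its order is at least $3h$. Two of the $\beta_i$ cannot both have $N_1-1$ or more heavy letters. Hence, if two were not low, their total order would be at least $(N-2h)+3h>N+1$. This proves \eqref{multi}.

The bound $|f|\le\frac12$ follows from \eqref{sob}. For \eqref{comp}, expand $Z^\al(H(f)f_1\cdots f_l)$ by the product and chain rules and apply \eqref{multi} to each term. The derivatives of $H$ are bounded on the ball of radius $\frac12$, and each factor $Z^\beta f$ contributes $k^{-1}|f|_{N,k}\le c_0$.
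\end{proof}

\subsection{The main bootstrap proposition}
Call a solution of \eqref{red} a \emph{Schwartz solution} if $(\rr,u,\phi,w)$ is smooth in $t$ with values in the Schwartz class. Put $v=(\rr,u,w,\nab\phi)$ and
\begin{gather*}
U_k=|(\rr,u)|_{N,k},\qquad V_k=|\nab\rr|_{N-1,k}+|\nab u|_{N,k},\qquad W_k=|(w,\nab\phi)|_{N,k}+k^{-1}|\phi|_{N,k},\\
\EE^2=\sum_k(U_k^2+W_k^2),\qquad \DD^2=\sum_k(V_k^2+k^{-4/3}W_k^2).
\end{gather*}
By Hardy's inequality, $\EE\approx\|v\|_X$.

\begin{proposition}\label{prop}
There is $\ep_1\in(0,1)$ such that every Schwartz solution with $\EE\le\ep_1$ on $[0,T]$ satisfies
\[
\EE(t)^2+\int_0^t\DD^2ds\lesssim\EE(0)^2,\qquad 0\le t\le T .
\]
\end{proposition}

Propositions \ref{fluid} and \ref{wave} below add up to \eqref{goal}. Proposition \ref{prop} follows by absorbing the last term of \eqref{goal}. In Sections 3--5 we fix such a solution, with $\ep_1$ small.

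We now commute the equations. Let $Z_j^\al$ be $Z^\al$ with each $S$ replaced by $S+j$. Let $\tilde Z_j^\al$ be $Z_j^\al$ with each $\Om_i$ replaced by $\tilde\Om_i$. These operators differ from $Z^\al$ by combinations of proper subwords, so they define equivalent norms. Set
\[
\rr^\al=Z^\al\rr,\qquad u^\al=\tilde Z^\al_0u,\qquad\phi^\al=Z^\al\phi,\qquad w^\al=Z_1^\al w .
\]
Apply $Z_1^\al$, $\tilde Z_1^\al$, $Z_1^\al$ and $Z_2^\al$, respectively, to the four equations in \eqref{red}. By rotation invariance and the rule $(S+1)\p=\p S$ for $\p=\p_t,\p_i$, we get
\begin{align}
\p_t\rr^\al+\dv u^\al&=F^\al,&\p_tu^\al+\kappa\nab\rr^\al-L\tilde Z_{-1}^\al u&=G^\al,\label{cf}\\
D_t\phi^\al&=w^\al+f^\al,&D_tw^\al&=\rho^{-1}\Delta\phi^\al+g^\al,\label{cw}
\end{align}
where $G^\al=\tilde Z_1^\al G$ and
\begin{align*}
F^\al&=Z_1^\al F=-\sum(u^\beta\cdot\nab\rr^\gamma+\rr^\beta\dv u^\gamma),\qquad f^\al=-{\sum}'u^\beta\cdot\nab\phi^\gamma,\\
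g^\al&=Z_2^\al Q-{\sum}'\big(u^\beta\cdot\nab w^\gamma+Z^\beta(\rr/\rho)\,\Delta\phi^\gamma\big).
\end{align*}
The sums run over all splittings of $\al$ into two complementary subwords $\beta,\gamma$. A prime means that $\beta$ is not empty. In that case $\gamma\in\II_{N-1}$ whenever $\al\in\II_N$.

\section{Bounds on the nonlinearities}

The first lemma is the key estimate. Every quadratic term in the equations will be reduced to \eqref{key}.

\begin{lemma}
We have $U_k^2\lesssim\EE\DD$, $|\phi|_{N,k}\lesssim k^{1/2}\EE$, and
\begin{equation}\label{key}
\sum_kk^{-1}(U_k+V_k)(U_kV_k+W_k^2)\lesssim\EE\DD^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\al\in\II_{N-1}$, the first bound in \eqref{trace} gives $\|Z^\al(\rr,u)\|_{L^2(A_k)}^2\lesssim\EE\DD$. For the remaining $\al\in\II_N$, (W2) gives $\|Z^\al(\rr,u)\|\lesssim\min\{\EE,\DD\}$. Thus $U_k^2\lesssim\EE\DD$. The estimate for $\phi$ is the second bound in \eqref{trace}, applied to $Z^\al\phi$.

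Since $U_k,W_k\le\EE$ and $\sum k^{-2}<\infty$, the Cauchy--Schwarz inequality gives
\begin{gather*}
\sum k^{-1}U_k^2V_k\lesssim\EE\DD\sum k^{-1}V_k\lesssim\EE\DD^2,\\
\sum k^{-1}V_k(U_kV_k+W_k^2)\le\EE\sum V_k(V_k+k^{-1}W_k)\lesssim\EE\DD^2 .
\end{gather*}
Finally, by H\"older's inequality,
\[
\sum k^{-1}U_kW_k^2\lesssim(\EE\DD)^{1/2}\Big(\sum W_k^2\Big)^{1/4}\Big(\sum k^{-4/3}W_k^2\Big)^{3/4}\le\EE\DD^2 .\qedhere
\]
\end{proof}

In particular $|(\phi,v)|_{N,k}\le c_0k$ for all $k$ if $\ep_1$ is small. Hence $|(\phi,v)|\le\frac12$, and \eqref{comp} applies to all coefficients of the form $H(\phi,v)$.

\begin{lemma}
For $\al\in\II_N$ and $k\ge1$,
\begin{align}
|(F,G)|_{N-1,k}&\lesssim k^{-1}(U_kV_k+W_k^2),\label{FG}\\
\|F^\al+u\cdot\nab\rr^\al\|_{L^2(A_k)}&\lesssim k^{-1}U_kV_k,\label{Ftop}\\
\|(f^\al,\nab f^\al,g^\al)\|_{L^2(A_k)}&\lesssim k^{-1}(U_k+V_k)W_k+\EE k^{-3/2}W_k .\label{fg}
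\end{align}
\end{lemma}

\begin{proof}
Up to a coefficient $H(\phi,v)$, each term of $F$ and $G$ is a component of
\[
(\rr,u)\otimes(\nab\rr,\nab u,\nab^2u)\qquad\text{or}\qquad\nab\phi\otimes(\nab\phi,\nab^2\phi).
\]
Since $|\nab f|_{N-1,k}\lesssim|f|_{N,k}$, \eqref{FG} follows from \eqref{comp}.

In $F^\al+u\cdot\nab\rr^\al$, the terms $u^\beta\cdot\nab\rr^\gamma$ that remain have $\gamma\in\II_{N-1}$. So \eqref{Ftop} follows from \eqref{multi}, applied to the pairs $(u,\nab\rr)$ and $(\rr,\nab u)$.

In the primed sums, each of $\nab\phi^\gamma$, $\nab^2\phi^\gamma$ and $\nab w^\gamma$ is a combination of terms $Z^{\gamma'}(w,\nab\phi)$. Here $\gamma'$ is a subword of $\gamma$ with at most one letter $\p_i$ added. Thus $\gamma'\in\II_N$, and $\beta,\gamma'$ have total order at most $N+1$. Apply \eqref{multi} with first factor $u$, $\nab u$ or $\rr/\rho$, noting that $|\rr/\rho|_{N,k}\lesssim U_k$ by \eqref{comp}. This bounds the primed sums in $f^\al$, $\nab f^\al$ and $g^\al$ by $k^{-1}(U_k+V_k)W_k$. Lastly, \eqref{comp} gives
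\[
|Q|_{N,k}\lesssim k^{-2}|\phi|_{N,k}W_k^2\lesssim\EE^2k^{-3/2}W_k .\qedhere
\]
\end{proof}

\section{Energy estimates, I: density and velocity}

\begin{proposition}\label{fluid}
For $0\le t\le T$,
\[
\sum_kU_k(t)^2+\int_0^t\sum_kV_k^2\,ds\lesssim\RR(t).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Energy and dissipation of $u$.}
Let $\al\in\II_N$. By \eqref{cf},
\begin{equation}\label{fe}
\frac12\frac d{dt}\big(\kappa\|\rr^\al\|^2+\|u^\al\|^2\big)-\langle L\tilde Z_{-1}^\al u,u^\al\rangle=\kappa\langle F^\al,\rr^\al\rangle+\langle G^\al,u^\al\rangle .
\end{equation}
We have $\langle u\cdot\nab\rr^\al,\rr^\al\rangle=-\frac12\int(\dv u)|\rr^\al|^2$, and $|\dv u|\lesssim k^{-1}V_k$ on $A_k$ by \eqref{sob}. With \eqref{Ftop}, this gives
\[
|\langle F^\al,\rr^\al\rangle|\lesssim\sum k^{-1}U_k^2V_k .
\]
By (W2), $G^\al$ is a combination of terms $Z^\beta G$ and $\p_iZ^\beta G$ with $\beta\in\II_{N-1}$. Moving $\p_i$ onto $u^\al$, we find
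\[
|\langle G^\al,u^\al\rangle|\lesssim\sum(U_k+V_k)|G|_{N-1,k}.
\]
By \eqref{FG} and \eqref{key}, the right side of \eqref{fe} is therefore $O(\EE\DD^2)$.

The difference $\tilde Z_{-1}^\al u-u^\al$ is a combination of the $u^\beta$ with $\beta$ a proper subword of $\al$. Hence, summing over such $\beta$,
\[
-\langle L\tilde Z_{-1}^\al u,u^\al\rangle\ge\tfrac{\mu_1}4\|\nab u^\al\|^2-C\sum_\beta\|\nab u^\beta\|^2 .
\]
Integrate \eqref{fe} in time and use induction on the number of letters of $\al$. The result is
\begin{equation}\label{step1}
\|(\rr,u)(t)\|_X^2+\int_0^t\|\nab u\|_X^2\,ds\lesssim\RR(t).
\end{equation}

\textbf{Step 2. Dissipation of $\rr$.}
Let $\al\in\II_{N-1}$. By \eqref{cf},
\[
\frac d{dt}\langle u^\al,\nab\rr^\al\rangle+\kappa\|\nab\rr^\al\|^2
=\langle L\tilde Z_{-1}^\al u+G^\al,\nab\rr^\al\rangle+\langle\dv u^\al-F^\al,\dv u^\al\rangle .
\]
The terms containing $F^\al$ or $G^\al$ are bounded by $C\sum V_k|(F,G)|_{N-1,k}$, which is $O(\EE\DD^2)$ by \eqref{FG} and \eqref{key}. The other two terms are at most $\frac\kappa2\|\nab\rr^\al\|^2+C\|\nab u\|_X^2$. Also $|\langle u^\al,\nab\rr^\al\rangle|\lesssim\|(\rr,u)\|_X^2$. Integrating and using \eqref{step1}, we obtain $\int_0^t\|\nab\rr^\al\|^2ds\lesssim\RR(t)$.
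\end{proof}

\section{Energy estimates, II: the director}

We begin with a local energy estimate for a wave carried by the fluid.

\begin{lemma}\label{mor}
Suppose that $\psi,\pi$ are scalar functions, smooth in $t$ and Schwartz in $x$, with
\[
D_t\psi=\pi+f,\qquad D_t\pi=\rho^{-1}\Delta\psi+g .
\]
Let $e=|\pi|+|\nab\psi|+\la^{-1}|\psi|$ and
\[
B=\int\big(|(u,\nab u,\nab\rr)|\,e^2+|(f,\nab f,g)|\,e\big)\,dx .
\]
Then
\[
\|e(t)\|^2+\int_0^t\|\la^{-2/3}e\|^2ds\lesssim\|e(0)\|^2+\int_0^tB\,ds .
\]
\end{lemma}

\begin{proof}
Recall that $\frac12\le\rho\le\frac32$. By the continuity equation, $\frac d{dt}\int\rho\,\Theta=\int\rho D_t\Theta$ for decaying $\Theta$. So the energy $I=\frac12\int(\rho\pi^2+|\nab\psi|^2)$ satisfies
\[
I'=\int\Big(\rho\pi g+\nab\psi\cdot\nab f-\p_iu_j\,\p_i\psi\,\p_j\psi+\tfrac12(\dv u)|\nab\psi|^2\Big)=O(B).
\]
By Hardy's inequality, $I\approx\|e\|^2$.

Now define
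\[
\chi(r)=1-(1+r)^{-1/3},\qquad q=\chi/r,\qquad Y=qx,\qquad M=Y\cdot\nab+q .
\]
Since $\chi$ is concave and $\chi(0)=0$, we have $q\ge\chi'$. Moreover,
\begin{gather*}
\chi'=\tfrac13\la^{-4/3},\qquad-\Delta q=-\chi''/r\ge\tfrac49\la^{-10/3},\qquad
\p_iY_j=q\delta_{ij}-(q-\chi')\frac{x_ix_j}{r^2},\\
\dv Y=2q+\chi',\qquad |Y|\le1,\qquad q+|\nab q|+|\nab Y|\lesssim\la^{-1}.
\end{gather*}
As $q$ is Lipschitz, the origin contributes nothing when we integrate by parts.

Let $J=\int\rho\pi M\psi$. Hardy's inequality gives $\|M\psi\|\le3\|\nab\psi\|$, so $|J|\le4I$. By the equations,
\[
J'=\int\Delta\psi\,M\psi+\int\rho\pi M\pi+\int\rho\big(gM\psi+\pi Mf+\pi[D_t,M]\psi\big).
\]
The last integral is $O(B)$, because
\[
[D_t,M]\psi=(u\cdot\nab Y-Y\cdot\nab u)\cdot\nab\psi+(u\cdot\nab q)\psi .
\]
In the first two integrals we integrate by parts:
\begin{align*}
\int\Delta\psi\,M\psi&=\int\Big(-\p_iY_j\,\p_i\psi\,\p_j\psi+(\tfrac12\dv Y-q)|\nab\psi|^2+\tfrac12(\Delta q)\psi^2\Big)\\
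&=-\int\Big(\tfrac12\chi'|\nab\psi|^2+(q-\chi')\big(|\nab\psi|^2-|\p_r\psi|^2\big)-\tfrac12(\Delta q)\psi^2\Big),\\
\int\rho\pi M\pi&=-\frac12\int\rho\chi'\pi^2-\frac12\int(Y\cdot\nab\rr)\pi^2 .
\end{align*}
The last term is again $O(B)$. Therefore, for some $c>0$,
\[
(I+\tfrac18J)'+c\|\la^{-2/3}e\|^2\le CB .
\]
Since $I+\frac18J\approx\|e\|^2$, integration in time completes the proof.
\end{proof}

\begin{proposition}\label{wave}
For $0\le t\le T$,
\[
\sum_kW_k(t)^2+\int_0^t\sum_kk^{-4/3}W_k^2\,ds\lesssim\RR(t).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{mor} to each component of \eqref{cw}, for every $\al\in\II_N$. The sum of the corresponding norms $\|e\|_{L^2(A_k)}$ is comparable to $W_k$. By \eqref{sob}, $|(u,\nab u,\nab\rr)|\lesssim k^{-1}U_k$ on $A_k$. Hence \eqref{fg} and \eqref{key} give
\[
B\lesssim\sum k^{-1}(U_k+V_k)W_k^2+\EE\sum k^{-3/2}W_k^2\lesssim\EE\DD^2 .
\]
Summing over $\al$ and the components proves the claim.
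\end{proof}

This completes the proof of Proposition \ref{prop}.

\section{Proof of the main theorem}

It remains to combine Proposition \ref{prop} with local theory and an approximation of the data.

\subsection{Local theory}
We use the classical local existence theorem for symmetric hyperbolic-parabolic systems \cite{VH}, \cite[Chapter II]{Ka}. It concerns systems on $\R^3$ of the form
\begin{align*}
A^0(z)\p_tz+A^j(z,u)\p_jz&=b_1(z,u,\nab u),\\
B^0(z)\p_tu-B^{ij}\p_i\p_ju&=b_2(z,u,\nab z,\nab u),
\end{align*}
with coefficients smooth for $z$ in an open convex set $\mathcal O\ni0$. All matrices are symmetric, with $B^{ij}=B^{ji}$. The matrices $A^0$, $B^0$ and $B^{ij}\xi_i\xi_j$ (for $\xi\ne0$) are positive definite, and $b_1,b_2$ vanish at the origin. Let $s\ge4$ be an integer, and take data in $H^s$ with $z(0)$ valued in a compact convex set $K\subset\mathcal O$. Then there is a unique solution in $C([0,T];H^s)$ with $u\in L^2([0,T];H^{s+1})$. The time $T>0$ depends only on $s$, $K$ and a bound for the $H^s$ norm of the data.

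\begin{lemma}\label{local}
\emph{(i)} Data in $C_c^\infty$ with $|\rr|,|\phi|\le\frac12$ generate a Schwartz solution of \eqref{red} on a maximal interval $[0,T^*)$. If $|\rr|,|\phi|\le\frac12$ and $\|v\|_{H^4}$ is bounded on this interval, then $T^*=\infty$.

\emph{(ii)} The uniqueness statement of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Add the unknown $p=\nab\phi$, with the equation $D_tp_i-\p_iw=-\p_iu_j\,p_j$. For $z=(\rr,\phi,w,p)$ in $\mathcal O=\{\rr>-1,\ |\phi|<1\}$, the system \eqref{red} takes the form
\begin{equation}\label{hp}
A^0D_tz+C^j\p_jz=b(z,\nab u),\qquad\rho D_tu-Lu=\dv\sigma(z).
\end{equation}
Here $A^0=\operatorname{diag}(1,1,\rho,1)$ in block form, the $C^j$ are constant and symmetric, and $b,\sigma$ are smooth and vanish at the origin. So the quoted theorem applies. The constraint $p=\nab\phi$ persists, since $D_t(p_i-\p_i\phi)=-\p_iu_j(p_j-\p_j\phi)$.

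The rest follows from one linear estimate, in which constants may depend on the solution. Suppose that
\[
A^0D_tz'+C^j\p_jz'=g_1,\qquad\rho D_tu'-Lu'=g_2+\dv g_3,
\]
and that $\rho,\rho^{-1},u,\nab u$ are bounded. Let $\theta(x)>0$ be bounded with $|\nab\theta|\le C\theta$, and put $y=\|\theta(z',u')\|$. Testing with $\theta^2(z',u')$, after mollifying as usual, gives
\[
\frac d{dt}\int\theta^2(A^0z'\cdot z'+\rho|u'|^2)+\tfrac{\mu_1}2\|\theta\nab u'\|^2\le C\big(y^2+y\|\theta(g_1,g_2)\|+\|\theta g_3\|^2\big).
\]
By Gronwall's inequality, $y(t)\le Ce^{Ct}y(0)$ provided that
\begin{equation}\label{cond}
\|\theta(g_1,g_2)\|\le C(y+\|\theta\nab u'\|),\qquad\|\theta g_3\|\le Cy .
\end{equation}

For (i), take $(z',u')=(\p^nz,\p^nu)_{|n|\le s}$. First let $\theta=1$. Moser's inequalities \cite[Chapter 2]{Ma} state that
\[
\|[\p^n,f]g\|\le C\big(\|\nab f\|_{L^\infty}\|g\|_{H^{s-1}}+\|\nab f\|_{H^{s-1}}\|g\|_{L^\infty}\big),\qquad |n|\le s,
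\]
and that $\|H(f)-H(0)\|_{H^s}\le C\|f\|_{H^s}$ for smooth $H$ and $f$ valued in a fixed compact set. Express $\p_t(z,u)$ by \eqref{hp}. These inequalities then give \eqref{cond} as long as $(z,u)$ is bounded in $H^4$ and $z$ stays in a compact subset of $\mathcal O$. So the solution continues in every $H^s$ for that long. The norm $\|\phi\|$ is controlled on bounded intervals by $\p_t\phi=w-u\cdot\nab\phi$.

Next let $\theta=(1+r)^l(1+\delta r)^{-l}$ with $0<\delta<1$. On compact subintervals of $[0,T^*)$ all derivatives of the solution are bounded, so \eqref{cond} follows from the Leibniz rule, uniformly in $\delta$. Letting $\delta\to0$ for each $l$ and $s$, we see that the solution is Schwartz.

For (ii), note that \eqref{sys} also has the form \eqref{hp}, with $z=(\rr,d,D_td,\nab d)$. In the stated class, $\rho$ is bounded below on compact time intervals by the continuity equation. The functions $z,u$ and their first derivatives in $(t,x)$ are bounded there. The difference $(z',u')$ of two solutions with the same data lies in $L^2$, being the time integral of an $L^2$ function. It satisfies \eqref{cond} with $\theta=1$, and $y(0)=0$. So it vanishes.
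\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\phi_0$ and $\phi_1$ consist of the last two components of $d_0$ and $d_1$. By \eqref{data},
\begin{equation}\label{dataX}
\|(\rr_0,u_0,\nab\phi_0,\phi_1)\|_X\lesssim\ep_0 .
\end{equation}
Also $\|d_0-e_1\|_{L^\infty}\lesssim\|\nab d_0\|_{H^1}\lesssim\ep_0$, so $d_0$ lies in our chart.

\smallskip
\textbf{Step 1. Data in $C_c^\infty$.}
Suppose that $(\rr_0,u_0,\phi_0,\phi_1)\in C_c^\infty$ satisfies \eqref{dataX}. Set $w_0=\phi_1+u_0\cdot\nab\phi_0$ and $v_0=(\rr_0,u_0,w_0,\nab\phi_0)$. By \eqref{multi} and \eqref{trace}, these time-independent functions satisfy
\[
\|v_0\|_X\lesssim\ep_0,\qquad|(\phi_0,v_0)|_{N,k}\lesssim\ep_0k .
\]
Take the solution given by Lemma \ref{local}. To bound $\EE(0)$, we must also treat the words that contain $\p_t$. By \eqref{red} and induction on $j$, $\p_t^jv$ is a finite sum of terms
\begin{equation}\label{dt}
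H(\phi,v)\,\p^{n_1}v\cdots\p^{n_l}v,\qquad l\ge1,\quad|n_1|+\dots+|n_l|\le2j .
\end{equation}
The letters other than $\p_t$ are tangent to $\{t=0\}$. So for $\al\in\II_N$, $Z^\al v|_{t=0}$ is a combination of terms $Z^\beta(\p_t^jv|_{t=0})$ with $\beta\in\II_{N-hj}\subset\II_{N-2j}$. Insert \eqref{dt} and expand. Each resulting product has total order at most $N$ and contains at least one factor coming from $v_0$. By \eqref{multi}, its norm in $L^2(A_k)$ is $O(|v_0|_{N,k})$. Hence $\EE(0)\lesssim\ep_0$.

The function $\EE$ is continuous. If $\bar\ep$ is small, Proposition \ref{prop} improves $\EE\le\ep_1$ to $\EE\le\ep_1/2$, so this bound holds on $[0,T^*)$. Lemma \ref{local} gives $T^*=\infty$, and
\[
\sup_{t\ge0}\EE(t)^2+\int_0^\infty\DD^2dt\lesssim\ep_0^2 .
\]
Since $(\p_td,\nab d)=H(\phi,v)v$ for a smooth matrix $H$, \eqref{comp} gives $\|(\p_td,\nab d)\|_X\lesssim\EE$. For $|a|\le N_1$, the operator $\p^nZ^a$ is a combination of words in $\II_N$ if $|n|\le N(a)$, and of words in $\II_{N-1}$ if $|n|\le N(a)-1$. This proves \eqref{bounds}.

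\smallskip
\textbf{Step 2. General data.}
Choose radial $\zeta,\eta\in C_c^\infty$ with $\zeta=1$ near $0$ and $\int\eta=1$. For $\nu\ge1$ put $\zeta_\nu=\zeta(\cdot/\nu)$ and $\eta_\nu=\nu^3\eta(\nu\,\cdot)$. Replace each datum $f\in\{\rr_0,u_0,\phi_0,\phi_1\}$ by $\eta_\nu*(\zeta_\nu f)$. The new data converge locally uniformly to the old ones. We claim that they satisfy \eqref{dataX} uniformly in $\nu$.

For the cutoff, this follows from
\[
|Z^\al\zeta_\nu|\lesssim1,\qquad|Z^\al\nab\zeta_\nu|\lesssim\la^{-1},\qquad\|\la^{-1}Z^\al\phi_0\|\lesssim\ep_0,\qquad\al\in\II_N .
\]
The last bound is Hardy's inequality if $\al$ is empty. Otherwise it follows from $|Zf|\le\la|\nab f|$, which holds for each letter $Z$ and each time-independent $f$. The convolution commutes with $\p_i$ and $\Om_i$, and
\[
S(\eta_\nu*f)=\eta_\nu*Sf+(\dv(x\eta))_\nu*f .
\]
Here $\dv(x\eta)$ is again a radial test function, so iteration proves the claim.

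Step 1 now gives global solutions $(\phi^\nu,v^\nu)$ that satisfy \eqref{bounds} uniformly. They have $|\phi^\nu|\le\frac12$, and $v^\nu$ is bounded in $L^\infty_tH^N$. Their first time derivatives are bounded by the equations. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly together with its spatial derivatives up to order $N-2$. By \eqref{dt} and $2N_1\le N-2$, the time derivatives up to order $N_1$ converge locally uniformly as well.

The limit is thus a classical solution with the given data. For each fixed $t$, every function appearing in \eqref{bounds} converges in the sense of distributions. Weak lower semicontinuity and Fatou's lemma give \eqref{bounds} for the limit. Uniqueness is Lemma \ref{local}(ii). \qed

\end{document}
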